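\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\AGE}{\mathrm{AG}(2,3)\backslash e}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}
\title[Highly connected ternary matroids]{An Unconditional Characterization of the Highly Connected Dyadic, Near-Regular, and Sixth-Root-of-Unity Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark, Grace, Oxley, and van Zwam characterized the highly connected dyadic, near-regular, and sixth-root-of-unity matroids under two unproved hypotheses. We remove the hypotheses. Given a large clique minor, vertical $10$-connectivity suffices for dyadic matroids. For the other two classes vertical $5$-connectivity suffices, and this is best possible.
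\end{abstract}
\maketitle

\section{Introduction}

Terminology not explained here or in Section \ref{sec:prelim} is that of Oxley \cite{Ox}. In particular, $M$ is \emph{vertically $k$-connected} if $E(M)$ has no partition into non-spanning sets $X$ and $Y$ with $r(X)+r(Y)-r(M)<k-1$. (The convention in \cite{CGOZ} differs by one.) The matroids $\Pi_r$, $\Sigma_r$, $\Omega_r$, and $T_r^1$ are extensions of $M(K_{r+1})$ described in Section \ref{sec:prelim}. Our main results are the following.

\begin{theorem}\label{thm:dyadic}
There exists $n\in\mathbb Z_+$ such that the following are equivalent for every simple, vertically $10$-connected matroid $M$ with an $M(K_n)$-minor:
\begin{enumerate}
\item $M$ is dyadic;
\item $M$ is ternary and has no $\AGE$-minor;
\item $M$ is signed-graphic, or is a restriction of $\Pi_{r(M)}$, $\Sigma_{r(M)}$, or $\Omega_{r(M)}$.
\end{enumerate}
\end{theorem}

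\begin{theorem}\label{thm:nr}
There exists $n\in\mathbb Z_+$ such that the following are equivalent for every simple, vertically $5$-connected matroid $M$ with an $M(K_n)$-minor:
\begin{enumerate}
\item $M$ is near-regular;
\item $M$ is a $\sqrt[6]{1}$-matroid;
\item $M$ is ternary and has no $F_7^-$-minor;
\item $M$ is a restriction of $T^1_{r(M)}$.
\end{enumerate}
\end{theorem}

The next result shows that $5$ is optimal in Theorem \ref{thm:nr}, and that the optimal constant in Theorem \ref{thm:dyadic} lies between $6$ and $10$. We have not determined that constant.

\begin{theorem}\label{thm:sharp}
For every $n$ there are a vertically $4$-connected near-regular matroid and a vertically $5$-connected dyadic matroid, both simple and with an $M(K_n)$-restriction, neither of which is signed-graphic or a restriction of any $\Pi_r$, $\Sigma_r$, or $\Omega_r$.
\end{theorem}

For Tutte connectivity, no clique minor need be assumed.

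\begin{corollary}\label{cor}
There exists $k\in\mathbb Z_+$ such that the following hold for every $k$-connected ternary matroid $M$ with at least $2k$ elements.
\begin{enumerate}
\item $M$ is dyadic if and only if neither $M$ nor $M^*$ has an $\AGE$-minor, and if and only if some $N\in\{M,M^*\}$ is signed-graphic or is a restriction of $\Pi_{r(N)}$, $\Sigma_{r(N)}$, or $\Omega_{r(N)}$.
\item $M$ is near-regular if and only if it is a $\sqrt[6]{1}$-matroid, if and only if neither $M$ nor $M^*$ has an $F_7^-$-minor, and if and only if some $N\in\{M,M^*\}$ is a restriction of $T^1_{r(N)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Davies, Hatzel, Knauer, McCarty, and Ueckerdt \cite[Theorem 1]{DHKMU} proved that every cosimple ternary matroid of sufficiently large girth has an $M(K_n)$- or $M^*(K_n)$-minor. Both $M$ and $M^*$ are vertically $k$-connected and have girth at least $k$. Thus, for large $k$, Theorems \ref{thm:dyadic} and \ref{thm:nr} apply to one of them. All three classes are closed under duality.
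\end{proof}

Clark, Grace, Oxley, and van Zwam \cite{CGOZ} obtained Corollary \ref{cor}, and Theorems \ref{thm:dyadic} and \ref{thm:nr} with unspecified connectivity, from two hypotheses on frame templates. These hypotheses \cite{GZ} amend a result announced by Geelen, Gerards, and Whittle \cite{GGW15}. To our knowledge no proof of them has appeared, and we neither use nor prove them. We rely instead on a recent theorem of Geelen, Gerards, and Whittle on triples in circuits \cite{GGW26}, and on the unconditional analysis of extensions of cliques in \cite{CGOZ}.

Section \ref{sec:prelim} states these tools. Section \ref{sec:ears} proves the main new ingredient, Theorem \ref{thm:sat}, which confines the non-graphic part of a ternary matroid to a few vertices. Its method of enlarging a set of terminals is modelled on the proof of the non-zero $A$-paths theorem \cite{Apaths}. Section \ref{sec:clique} obtains terminals from a clique minor. Theorem \ref{thm:dyadic} is proved in Section \ref{sec:dyadic}, and Theorems \ref{thm:nr} and \ref{thm:sharp} in Section \ref{sec:nr}.

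\section{Preliminaries}\label{sec:prelim}

A matroid is \emph{dyadic} if it has a rational representation whose nonzero subdeterminants have the form $\pm2^i$. It is \emph{near-regular} if it has a representation over $\mathbb Q(\alpha)$ whose nonzero subdeterminants have the form $\pm\alpha^i(\alpha-1)^j$. The \emph{$\sqrt[6]{1}$-matroids} are those representable over both $\GF(3)$ and $\GF(4)$; see \cite{Wh}. A matroid is \emph{signed-graphic} if it has a ternary representation with at most two nonzero entries per column.

Represent $M(K_{r+1})$ over $\GF(3)$ by the differences of independent vectors $v_1,\dots,v_{r+1}$. We obtain
\begin{itemize}
\item $\Pi_r$ by adding the three differences of $v_1+v_2$, $v_3+v_4$, and $2v_5$;
\item $\Omega_r$ by adding the three differences of $v_1+v_2$, $v_3+v_4$, and $v_5+v_6$;
\item $\Sigma_r$ by adding the three vectors $v_1+v_i-v_j-v_k$ with $\{i,j,k\}=\{2,3,4\}$;
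\item $T_r^1$ by adding $v_1+v_2+v_i$ for all $i\ge3$.
\end{itemize}
These matroids and all signed-graphic matroids are dyadic, and $T_r^1$ is signed-graphic and near-regular. The matroid $\AGE$ is not dyadic, and $F_7^-$ is not a $\sqrt[6]{1}$-matroid; see \cite{CGOZ}.

The next result is \cite[Lemmas 4.16 and 5.2]{CGOZ}, together with the passage from minors to restrictions in the proofs of Theorems 1.1 and 1.3 there. It does not depend on the template hypotheses. The proof of (i) uses computer checks.

\begin{theorem}\label{thm:cgoz}
Let $P$ be a set of vectors spanned by the above representation of $M(K_{r_0+1})$. For $r\ge r_0$, let $U_r$ be the extension of $M(K_{r+1})$ by $P$. Let $M$ be a simple restriction of some $U_r$.
\begin{enumerate}
\item[(i)] If no $U_r$ has an $\AGE$-minor, then $M$ satisfies Theorem \ref{thm:dyadic}(3).
\item[(ii)] If no $U_r$ has an $F_7^-$-minor, then $M$ is a restriction of $T^1_{r(M)}$.
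\end{enumerate}
\end{theorem}

\subsection*{Bridges}
We work in a finite ternary vector space, enlarged when necessary, with a nonzero linear functional $\sigma$. A \emph{point} is a vector with $\sigma=1$. Matroids are given by finite families $E$ of vectors with $\sigma=0$, called \emph{elements}, which we scale freely. We write $\spn D$ for the span of $D$.

Let $U$ be a subspace. The \emph{bridges} and \emph{ears} of $U$ are the components and circuits of $E$ modulo $U$. The \emph{trace} of $D\subseteq E$ is $\spn D\cap U$. The \emph{value} of an ear is a generator of its trace. The trace of $D$ is spanned by the values of the ears in $D$. We also use the standard fact that, in a connected family of vectors, the circuits through any one member generate all linear relations.

Let $X$ be independent and $U=\spn X$. A bridge \emph{attaches} at $x\in X$ if some vector of its trace has nonzero $x$-coordinate. As in \cite{GGW26}, $X$ is \emph{coupled} if no circuit of $E\cup X$ contains three members of $X$. Equivalently, the value of every ear has at most two nonzero coordinates. A \emph{link} is a bridge whose trace lies in the span of at most three independent vectors that are coupled for it. Those at which it attaches are its \emph{ends}.

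The following is the main theorem of Geelen, Gerards, and Whittle \cite{GGW26}, in its form without connectivity assumptions. They call the resulting structure a patchwork.

\begin{theorem}\label{thm:ggw}
Every coupled set $X$ extends to an independent set $X^+$ such that every bridge of $\spn{X^+}$ is a link with ends in $X^+$.
\end{theorem}

We always discard the members of $X^+$ not joined to $X$ by a chain of links. Then $X^+\subseteq\spn{E\cup X}$. If $X$ consists of points then, after scaling, so does $X^+$.

\begin{lemma}\label{lem:star}
Let $B$ be a link with set of ends $X=\{a_1,\dots,a_m\}$, where $m\in\{2,3\}$, and let $e\in\spn{B\cup X}-\spn X$. We can contract a subset of $B$, independent modulo $X$, so that $B$ has rank one modulo $X$, $e\notin\spn X$, and $B$ contains elements $c\pm a_1,\dots,c\pm a_m$, for some choice of signs and some $c\notin\spn X$.
\end{lemma}

\begin{proof}
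Delete and contract elements while $X$ stays independent, $B$ stays a bridge with the same ends, and $e\in\spn{B\cup X}-\spn X$. Let $N$ be the matroid of $B$ modulo $X$, and suppose $r(N)\ge2$. Let $f\in B$ not be parallel to $e$ modulo $X$. Contracting $f$ preserves the trace, so $N/f$ is disconnected. Hence $N\backslash f$ is connected \cite[Theorem 4.3.1]{Ox}, and so $f$ is in series with some $a_i$ in $B\cup X$. Since $N\backslash f$ has no coloop, different elements $f$ give different $a_i$. There are thus at most three such elements, and $N$ simplifies to $U_{2,3}$, $U_{2,4}$, or $U_{3,4}$. Some such $f$ is in no parallel pair. Then $N/f$ is connected, a contradiction.

So $r(N)=1$. Scale the elements to be congruent modulo $X$. Their differences span the trace and have at most two nonzero coordinates. After renaming and changing signs, $B$ therefore contains $c-a_1$ and $c-a_2$. If $m=3$, it also contains $c\pm a_3$ or $c-a_1-a_2\pm a_3$. In the latter case replace $c$ by $c-a_1-a_2$.
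\end{proof}

In particular, for any partition of the ends of a link, contracting a suitable subset of the link identifies, up to sign, exactly the ends in the same part.

\subsection*{Tame sets}
The \emph{core} of a set $Z$ of points consists of its members that are not coloops. To \emph{identify} two points is to factor out their difference and discard repeated points. Each core point after an identification is the image of a core point before it. A set obtained from $Z$ by identifications and deletions is \emph{derived} from $Z$.

Circuits of three and four points are \emph{lines} and \emph{parallelograms}. A parallelogram has the form $\{o\pm b_1,o\pm b_2\}$ for a unique \emph{centre} $o$. We call $Z$ \emph{tame} if it is contained in a set $\{o,o\pm b_1,\dots,o\pm b_m\}$ of points with $o,b_1,\dots,b_m$ independent, and \emph{wild} otherwise. In the tame case every circuit has at most four points and spans $o$, and every parallelogram has centre $o$. Sets derived from tame sets are tame.

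A matroid \emph{displays} $Z$ if it has a minor represented by the differences of $Z\cup\{z_0\}$, where $z_0\notin\spn Z$ is a spare point. It then displays every set derived from $Z$.

\begin{lemma}\label{lem:tame}
\leavevmode
\begin{enumerate}
\item[(i)] If the core of $Z$ has at least four points, a parallelogram can be derived from $Z$. A matroid displaying a parallelogram has an $F_7^-$-minor.
\item[(ii)] From every wild set one can derive a wild set of at most six points. A matroid displaying a wild set has both an $\AGE$-minor and an $F_7^-$-minor.
\end{enumerate}
\end{lemma}

\begin{proof}
A circuit of at least four points is shortened by identifying two points with equal coefficients. If all circuits are lines, take two lines and make them meet, by an identification if necessary. Their union contains a parallelogram. With $z=z_0-o$, the vectors $z\pm b_1$, $z\pm b_2$, $b_1\pm b_2$, $b_1$ represent $F_7^-$. This proves (i).

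For (ii), consider four wild sets: a five-point circuit; two skew lines; five points of rank three that are not a parallelogram with its centre; and $\{x_i,x_i+b:i\le3\}$ with $x_1,x_2,x_3,b$ independent. The differences of the first, second, and fourth give at least ten points of $\mathrm{PG}(2,3)$. The third is a line and two points of a parallel line; with a spare point, its differences miss only three collinear points and one other point. Since $\AGE$ is the complement of a line and a point in $\mathrm{PG}(2,3)$, each set yields $\AGE$.

Suppose none of these sets can be derived from $Z$. Then circuits have at most four points and the core is connected. We may assume its nullity is at least two. Every connected subset of nullity two has five points, or has three series classes of size two. It is therefore a parallelogram with its centre, or of the form $\{o\pm b_1,o\pm b_2,o\pm b_3\}$. Fix a parallelogram, with centre $o$. Every other core point lies with it in such a subset, so the core consists of pairs $o\pm b_i$ and possibly $o$. A minimal relation $b_1+\dots+b_k=0$ with $k\ge3$ would make $\{o\pm b_1,o\pm b_2,o+b_3,\dots,o+b_k\}$ a connected set of nullity two of neither form. Hence $Z$ is tame. The $F_7^-$-minor comes from (i).
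\end{proof}

\section{Terminals and Ears}\label{sec:ears}

Fix $E$ and a set $X$ of points, called \emph{terminals}. For $D\subseteq E$, let $X/D$ be the set of distinct images of the terminals modulo $D$. Its core is the \emph{core of $D$}, and has size $c(D)$. Put $\rho(X)=\max_D c(D)$. We call $D$ \emph{faithful} if no two terminals are congruent modulo $D$.

\begin{lemma}\label{lem:reroute}
Let $G\subseteq E$ and $t\le\rho(X)$. Choose $D$ with $c(D)\ge t$ so that $|D-G|$ is minimum and, subject to this, $|D|$ is maximum.
\begin{enumerate}
\item[(i)] Terminals congruent modulo $D$ are congruent modulo $D\cap G$.
\item[(ii)] If $D$ is faithful, then $D$ and its core span $G$, and the core contains every terminal spanned by $D\cup G$ and the other terminals.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x,y$ violate (i), choose $D'$ maximal with $D\cap G\subseteq D'\subseteq D$ and $x-y\notin\spn{D'}$. Then $X/D$ arises from $X/D'$ by identifying $x$ and $y$. So $c(D')\ge c(D)$, a contradiction. An element of $G$ not spanned by $D$ and its core could be added to $D$. Hence a functional showing that a terminal is a coloop of $X/D$ vanishes on $G$. This gives (ii).
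\end{proof}

Call $F\subseteq E$ \emph{reduced} if all its proper subsets have smaller cores. By the argument for (i), this means that $F$ is independent and faithful, and that each of its elements is in series in $F\cup X$ with a core terminal. Given $F$, write $S$ for its core and $H=\spn{F\cup S}$. The terminals outside $S$ are \emph{free}; they are independent modulo $H$. An \emph{ear of $F$} is an ear of $\spn{F\cup X}$. It \emph{uses} the free terminals that occur in its value modulo $H$.

\begin{lemma}\label{lem:ear}
Let $F$ be reduced and let $A$ be an ear using the set $N\neq\emptyset$. One of the following holds.
\begin{enumerate}
\item[(a)] $A$ is \emph{augmenting}: for some $F'\subseteq F$, the core of $F'\cup A$ is $S\cup N$. If $|N|\ge3$, this holds with $F'=F$.
\item[(b)] $N=\{x,x'\}$ and $A$ has value $x-x'$.
\item[(c)] $A$ is a \emph{spoke}: $N=\{x\}$ and $A$ has value $x-u$, where $u=s-\sum_{g\in Z}\lambda_gg$ with $s\in S$, $Z\subseteq F$, and $\lambda_g\ne0$. Every relation on $F\cup S$ restricts on $Z\cup\{s\}$ to a multiple of this expression for $u$.
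\end{enumerate}
\end{lemma}

\begin{proof}
If $F\cup A$ is faithful, its core is $S\cup N$. Otherwise the value is $x-s+\sum_{g\in Z}\lambda_gg$, with $x$ free, $s\in X$, and $Z\subseteq F$. If $Z=\emptyset$, then (b) or (c) holds. For $g\in Z$, the set $(F-g)\cup A$ is faithful. Identifying $x$ with $s$ gives the core $S$, so its core contains $S-s$ and is larger than that of $F-g$. Hence its core contains $N$. Unless (a) holds, $s$ belongs to $S$ and is a coloop. A functional $\varphi$ with $\varphi(s)=1$ that vanishes on $F-g$, $A$, and $X-s$ has $\lambda_g\varphi(g)=1$. Applying $\varphi$ to the relations on $F\cup S$ gives (c).
\end{proof}

If $Z\ne\emptyset$ in (c), we may \emph{switch at $x$} from $F$ to $(F-Z)\cup A$. Substituting for $u$ its expression in terms of $x$ and $A$ maps the old relations bijectively to the new ones. So the new set is reduced, with core $(S-s)\cup\{x\}$. It has $Z$ as a spoke of value $s-u$, so the switch is reversible.

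\begin{lemma}\label{lem:descent}
Let $F$ be reduced, let $G\subseteq E$, and let $x\in\spn{G\cup F\cup(X-x)}$ be free. If no switch at $x$ decreases $|F-G|$, then $G$ contains an augmenting ear, or $x$ is congruent modulo $G$ to another terminal.
\end{lemma}

\begin{proof}
Some ear in $G$ uses $x$. Apply Lemma \ref{lem:ear}; in case (c) we must have $Z\subseteq G$.
\end{proof}

Call $F$ \emph{optimal} if it is reduced and $c(F)=\rho(X)$.

\begin{lemma}\label{lem:add}
Let $F$ be optimal, with distinct free terminals $x,x'$. Let $u$ be a point such that either $u\in H$, or $u$ and the free terminals are independent and coupled modulo $H$. Suppose $A,A'\subseteq E$ are disjoint, $x-u\in\spn A$, and $x'-u\in\spn{A'}$. Suppose also that every union of a proper subset of $A$ and a proper subset of $A'$ is independent modulo $F\cup X\cup\{u\}$. Then $\rho(X\cup\{u\})=\rho(X)$.
\end{lemma}

\begin{proof}
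Suppose not. Add a terminal $\tilde u$ in a new dimension, and an element $\tilde u-u$. Call a set \emph{large} if its core now has more than $|S|$ points. Choose a large set $D$ as in Lemma \ref{lem:reroute}, with $G=F\cup A\cup A'$. Then $\tilde u-u\in D$, and $\tilde u$ is a core point congruent to no other terminal. So $D$ contains neither $A$ nor $A'$. By that lemma, $D$ is faithful and its core contains $S\cup\{x,x',\tilde u\}$.

Contract $D\cap G$, delete the elements outside $D\cup F$, and discard the terminals outside the core of $D$. Keep the names $D$ and $F$. Now $D$ and the terminals span all elements, and by its choice \emph{$D$ is the only large set}. The set $F$ is still reduced and has at least three free terminals, but no ear uses three of them.

Among the sets reachable from $F$ by switches, choose $F_1$ with $|F_1-D|$ minimum. Let $S_1$ be its core, $N$ its set of free terminals, and $H_1=\spn{F_1\cup S_1}$. By Lemma \ref{lem:descent}, $D$ contains an augmenting ear $K$ of $F_1$. Since $D$ is the only large set, $K$ uses all of $N$ and $D=F_1\cup K$. Thus $F_1\ne F$, so $F_1$ admits a switch. Let its spoke have value $y-w$, and let it remove $Z\neq\emptyset$ and free $s$.

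Let $g$ be an element outside $K\cup H_1$. Modulo $H_1$, the set $K\cup N$ is a circuit spanning $g$. As $|N|\ge3$, some circuit $Q\subseteq K\cup N\cup\{g\}$ contains $g$ and at least two members of $N$. For the terminals $S_1\cup(Q\cap N)$, the set $Q-N$ is an ear. It is not augmenting, because $g\notin D$. So it has type (b), and $g\in\spn{K\cup N}$.

It follows that $w\in H_1\cap\spn{K\cup N}$. Since $K\cup N$ is a circuit modulo $H_1$, the expression for $w$ in terms of $K\cup N$ involves all of $N$. Substitute it into the relations on $F_1\cup S_1$. This shows that the core of $D-Z$ contains $(S_1-s)\cup N$. So $D-Z$ is large, a contradiction.
\end{proof}

Candidates for $u$ come from a relative form of Theorem \ref{thm:ggw}.

\begin{lemma}\label{lem:relative}
Let $H$ be any subspace and let $X$ be independent modulo $H$. Suppose every ear of $H+\spn X$ using at least two terminals has value a difference of two terminals. Then $X$ extends to a set $X^+$ of points of $H+\spn{E\cup X}$, independent modulo $H$, with the following property. Each bridge of $H+\spn{X^+}$ either attaches, modulo $H$, at no more than one point of $X^+$, or is a link whose ends are points of $X^+\cup H$.
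\end{lemma}

\begin{proof}
We use induction on $|E|$. If no ear uses two terminals, take $X^+=X$. Otherwise let $A$ be an ear, scaled so that its sum is $x-x'$, and let $e\in A$. Choose a maximal $X^+$ that satisfies the conclusion for $E-e$. Then discard its points not joined to $X$ by links through points of $X^+$; this only creates bridges with trace in $H$. Call a bridge $B$ \emph{touched} if the sum $p$ of $A\cap B$ is not in $H+\spn{X^+}$.

\emph{Every touched bridge is a link.} Suppose $B$ is not, and let $y\in X^+$ be its attachment, if any. Extend $A-e-B$ to a basis $I$ of $E-e-B$ modulo $H+\spn X$. Contracting $I\cup\{e\}$ preserves the hypothesis and gives $p=x-x'$. It sends $y$ to a terminal or to a point $h_0\in H$.

Suppose $y$ goes to a terminal. Modulo $H$, some circuit of $B\cup\{p,y\}$ contains $p$ and $y$. No circuit contains three terminals, so we may assume $y$ goes to $x$. Then $y-p$ goes to $x'$, and $B$ satisfies the hypothesis with terminals $y$ and $y-p$. Induction contradicts the maximality of $X^+$. In the remaining cases, each circuit of $B\cup\{p\}$ through $p$, taken modulo $H+\spn y$, gives an ear with value $x-x'+h$, where $h\in H$. So $h=0$. These circuits generate all relations, so the trace of $B$ is zero or $\spn{y-h_0}$. Then $B$ is a link after all.

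For each point $h\in H$ take a new independent point $\tilde h$, and let $U$ be the set of these. Form a family $\tilde E$ as follows. Copy each link, replacing each end $h\in H$ by $\tilde h$. Replace each other bridge by the vectors $y-\tilde h$, one for each value $y-h$ of its ears with $y\in X^+$. Such a bridge is untouched, so it meets $A$ in one such ear or not at all. Hence $A-e$ gives a set $\tilde A\subseteq\tilde E$, independent modulo $X\cup U$. Define $\tilde e$ so that $\tilde A\cup\{\tilde e\}$ has sum $x-x'$. The natural linear map $\theta$ with $\theta(\tilde h)=h$ sends $\tilde e$ to $e$.

\emph{The set $X\cup U$ is coupled for $\tilde E\cup\{\tilde e\}$.} It is coupled for $\tilde E$. If the claim fails, there is a basis $I$ of $\tilde E$ modulo $X\cup U$ such that $\pi(\tilde e)$ has at least three nonzero coordinates, where $\pi$ is projection along $I$. Choose $I$ with $|I\cap\tilde A|$ maximum. Then $\tilde A\not\subseteq I$. Each $g\in\tilde A-I$ can replace an element of $I-\tilde A$. This changes $\pi(\tilde e)$ by a multiple of $\pi(g)$, which is zero or a difference of two points, and must leave at most two nonzero coordinates. So $\pi(\tilde e)$ has at most four nonzero coordinates. If its $x$-coordinate were zero, some $\pi(g)$ would involve $x$, and that exchange would not shrink the support. So the support contains $x$, and likewise $x'$.

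The fundamental circuit of $\tilde e$ has at most one new vector $y-\tilde h$ for each $y$, so it yields an ear in $E$ with value $\theta\pi(\tilde e)$. This ear uses $x$ and $x'$. It also uses a third terminal or has a nonzero term in $H$, since any two distinct points are independent. This contradiction proves the claim.

Theorem \ref{thm:ggw} now extends $X\cup U$ to a set $W$ of points. A non-link bridge attached at $y$ has its trace spanned by the values $y-h$, so it supplied at least two vectors $y-\tilde h$ and $y-\tilde h'$. If $y\notin\spn W$, these lie in one link, which has ends $\tilde h,\tilde h'$ and hence at most one end outside $U$. If $y\in\spn W$, then $y\in\spn{U\cup\{w\}}$ for a single $w\in W$. Thus restoring the original bridges does not affect the links with two or more ends outside $U$, and $\theta(W-U)$ is the required set.
\end{proof}

Call $X$ \emph{saturated} if adding any further point of $\spn{E\cup X}$ increases $\rho$. Every $X$ extends to a saturated set with the same value of $\rho$.

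\begin{theorem}\label{thm:sat}
Let $X$ be saturated and put $\rho=\rho(X)$. There are sets $S\subseteq Y\subseteq X$, with $|S|=\rho$, $|Y|\le3\rho/2$, and $X-Y$ independent modulo $Y$, such that every bridge of $\spn X$
\begin{enumerate}
\item[(i)] is a link with ends in $X$; or
\item[(ii)] has trace in $\spn Y$; or
\item[(iii)] has trace spanned by vectors $x-s$ with $s\in S$, for a single $x\in X-Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Contracting within a link only identifies terminals. So we may delete all bridges of type (i), and $X$ stays saturated.

\emph{Claim 1. No ear of an optimal set $F$ uses two free terminals.}

By Lemma \ref{lem:ear}, we may apply Lemma \ref{lem:relative} to $H$ and the free terminals. Add the differences of the ends of each link as elements. By Lemma \ref{lem:star}, this creates no new traces in $H+\spn{X^+}$. An ear using two free terminals gives a path of these differences in $X^+$ between two free terminals. Take a shortest such path. By Lemma \ref{lem:add} and saturation, it has no inner vertex. So some link has two free terminals as ends. Its third end, if any, lies in $X$ by the same lemma. This link is a bridge of type (i), a contradiction.

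\emph{Claim 2. Let $A,A'$ be spokes of an optimal set at distinct terminals $x,x'$, with data $(s,Z,u)$ and $(s',Z',u')$, where $Z'\ne\emptyset$. Then $Z\cup\{s\}$ and $Z'\cup\{s'\}$ are disjoint.}

By Claim 1, $A$ and $A'$ lie in different bridges of $\spn{F\cup X}$. Suppose the two sets meet in $\Delta\neq\emptyset$. Switch at $x'$, and let $H'$ be the span of the new set and its core. Modulo $H'$, the set $Z'\cup\{s'\}$ is a circuit. If $\Delta$ is a proper subset of it, then $A\cup\{x\}\cup\Delta$ is also a circuit. So the free terminals $x$ and $s'$ lie in a common circuit, contrary to Claim 1. Hence $s=s'$ and $Z'\subseteq Z$. By symmetry $Z=Z'$, so $u=u'$. Now $u\notin X$, as $F$ is faithful, and Lemma \ref{lem:add} contradicts saturation.

Fix an optimal set $F_0$ with core $S$. For a free terminal $x$, consider sequences of switches, the first at $x$ and each later one at the terminal just freed. Let $S_x$ be the set of members of $S$ that can be freed in this way. By Claim 2, switches at different terminals commute and never free the same terminal. So the sets $S_x$ are disjoint.

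\emph{Claim 3. No $S_x$ has size one.}

Suppose $S_x=\{s\}$. Let $\mathcal F$ consist of $F_0$ and the sets reached by these sequences. Put $F^*=\bigcap\mathcal F$ and $H^*=\spn{F^*\cup(X-\{x,s\})}$. For $F\in\mathcal F$, let $t$ be the member of $\{x,s\}$ in its core. Switches preserve series classes, so all of $F-F^*$ is in series with $t$. Thus $F-F^*$ is an ear of $H^*+\spn{x,s}$ with value $t-u$, where $u\in H^*-X$ is a point not depending on $F$. Minimizing $|F-G|$ over $\mathcal F$ in Lemma \ref{lem:descent} gives:
\begin{itemize}
\item[($*$)] If each of $x,s$ is spanned by $G$, $H^*$, and the other, then one of them is congruent modulo $G$ to another terminal.
\end{itemize}
So every ear of $H^*+\spn{x,s}$ using both $x$ and $s$ has value $x-s$. Apply Lemma \ref{lem:relative} to $H^*$ and $\{x,s\}$, and add the differences of ends of links as before. Form a graph on $X^+\cup\{u\}$, joining two points of $X^+$ that are ends of a common link, and joining $y$ to $u$ if an ear of $H^*+\spn{X^+}$ has value $y-u$. Each $F-F^*$ spans the edges of a path from $t$ to $u$.

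Suppose some $y\in X^+$ meets every path from $\{x,s\}$ to $u$. Then $0\ne y-u\in\spn{F-F^*}$ for every $F\in\mathcal F$. Two sets related by a switch have independent union, so the expression for $y-u$ is the same for all $F$. Its support therefore lies in $F^*$, a contradiction.

By Menger's theorem there are paths from $x$ and $s$ to $u$ meeting only in $u$. Let $G$ realize their edges, by added differences where possible and otherwise by ears. By saturation, we may apply Lemma \ref{lem:reroute} to $X\cup\{u\}$ with threshold $\rho+1$. The resulting $D$ has $u$ in its core and identifies $u$ with no terminal, so it contains neither path. Hence $D$ is faithful and has $x$ and $s$ in its core. This contradicts ($*$), applied to a set of original elements with the same trace as $D$.

Let $Y$ consist of $S$ and the free terminals $x$ with $S_x\neq\emptyset$. By Claim 3, $|Y|\le3\rho/2$. A bridge of $\spn{F_0\cup X}$ attached at $x\in X-Y$ attaches at no other free terminal. Its trace is spanned by the values of its spokes, all of the form $x-s$. So it is a bridge of $\spn X$ of type (iii). All remaining elements lie in bridges of type (ii).
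\end{proof}

When $\rho$ is large, tameness yields a coupled set instead.

\begin{lemma}\label{lem:origin}
Suppose every $X/D$ is tame and $\rho(X)\ge7$. There is a point $o\in\spn{E\cup X}$ such that the nonzero vectors $x-o$ with $x\in X$, taken up to sign, form a coupled set.
\end{lemma}

\begin{proof}
Let $F$ be optimal. Its core splits into at least four \emph{classes}: opposite pairs, and possibly the centre. Let $p_i$ be the sum of the $i$-th pair, or twice the central terminal. Write $p_i-p_1=\sum_{g\in F}\mu_i(g)g$. The relations of $X/(F-g)$ are the $\sum\lambda_ip_i$ with $\sum\lambda_i=\sum\lambda_i\mu_i(g)=0$. As $F$ is reduced, $\mu_i(g)$ is not constant in $i$. Three values would give a circuit of at least five points, and two values each taken twice would give two skew circuits. So there is exactly one exceptional index. Partition $F$ into sets $F_i$ according to this index. Then there are a point $o$ and vectors $z_i\in\spn{F_i}$ with support $F_i$ such that $p_i-z_i=2o$ for all $i$.

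Call the vectors $x-o$ \emph{joints}. Suppose that, modulo some $D$, they include a circuit of size at least three. Choose $D$ with $|D-F|$ minimum and then $|D|$ maximum. Note that $D\not\subseteq F$. Call class $i$ \emph{closed} if $F_i\subseteq D$. As in Lemma \ref{lem:reroute}, joints vanish or are parallel modulo $D$ only if they do so modulo $D\cap F$, that is, within a closed class. Apart from this there is just one circuit $N$ of joints, since otherwise an element of $D-F$ could be dropped. By maximality $F\subseteq\spn{D\cup N}$, so $N$ contains the joints of every class that is not closed.

If there is such a class, contracting one more element of $F$ leaves only circuits of size at most two in $N$. So $|N|\le4$. Hence at least two classes are closed. If two pairs are closed, then $X/D$ contains a parallelogram with centre $o$, and $N$ shows that $X/D$ is wild. Otherwise one pair and the centre are closed and $N$ consists of the other two pairs. The core then has seven points and rank five, so again it is wild.
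\end{proof}

\section{Clique Minors}\label{sec:clique}

In this section $E$ represents a matroid $M$ that displays no wild set. A \emph{model} of order $m$ in $R\subseteq E$ consists of a set $C\subseteq R$ and vectors $v_1,\dots,v_m$, independent modulo $C$, such that each $v_i-v_j$ is congruent modulo $C$ to an element of $R$, up to sign. In a \emph{plain} model the $v_i$ are points. In a \emph{signed} model the sums $v_i+v_j$ with $i\ne j$ are also represented. A set $X$ \emph{covers} $v_i$ if it has a member congruent to $\pm v_i$.

\begin{theorem}\label{thm:terminals}
For every $m$ there is an $n$ such that, if $M$ has an $M(K_n)$-minor, then either
\begin{enumerate}
\item[(a)] $\spn E$ contains a coupled set of size four; or
\item[(b)] there is a set $X$ of points, with differences in $\spn E$ and $\rho(X)\le6$, that covers at least half of a plain model of order at least $m$.
\end{enumerate}
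If $M$ displays no parallelogram, then (b) holds with $\rho(X)\le3$.
\end{theorem}

We find terminals for a restriction of $M$ and then restore the other elements one at a time.

\begin{lemma}\label{lem:start}
Suppose $M$ has an $M(K_n)$-minor, with $n$ large in terms of $m$. Then some $R\subseteq E$ has a plain model of order $m$, covered by a set of points that is coupled for $R$ and has differences in $\spn R$.
\end{lemma}

\begin{proof}
Cliques are uniquely representable. So there are an independent set $C\subseteq E$ and a large complete bipartite graph $G$ whose edges $uv$ are elements $x_u-x_v+\sum_{c\in C}w_c(uv)c$, where the points $x_v$ are independent modulo $C$. Adding multiples of $c$ to the $x_v$ changes $w_c$ by a coboundary. A cycle is \emph{$c$-unbalanced} if its oriented $w_c$-sum is nonzero.

Suppose there are four disjoint $4$-cycles, two $c$-unbalanced and two $c'$-unbalanced, where possibly $c=c'$. Contract $C-\{c,c'\}$. By Ramsey's theorem, $w_c$ and $w_{c'}$ are constant on a large complete bipartite subgraph avoiding the cycles. Contract that subgraph to a clique. Each cycle yields a path with nonzero $c$-sum, or $c'$-sum respectively, between two private vertices $y_i,y_i'$ of the clique. Contracting these paths puts the four nonzero vectors $y_i-y_i'$ in $\spn{c,c'}$. Three are pairwise non-parallel, three are parallel, or they form two parallel pairs. Each case displays a wild set. So, after deleting at most eight vertices, no $c$ has two disjoint unbalanced $4$-cycles.

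Given $c$, we can now make $w_c$ vanish on the edges avoiding some $4$-cycle $Q$, and on at least a third of the edges from each vertex of $Q$ to $G-Q$. Two disjoint edges with $w_c\ne0$ would extend to disjoint unbalanced $4$-cycles. So $w_c$ is supported on the edges at a single vertex $v(c)$.

If $w_c$ takes three values on three edges at $v(c)$, contracting them and $C-c$ makes their other ends a line. Two disjoint such configurations would display two skew lines. So, after deleting at most four more vertices, there is none.

Choose a connected subgraph $G'$ of maximum degree three with a $K_m$-minor, and put $R=C\cup E(G')$. Let $C_v=\{c:v(c)=v\}$. Each edge $f=uv$ of $G'$ equals $u_f-v_f$, with $u_f\in x_u+\spn{C_u}$ and $v_f\in x_v+\spn{C_v}$. There are at most three points $v_f$ for each $v$, and they do not form a line modulo any subset of $C_v$. Hence the set of all these points is independent and coupled for $R$. It covers the model given by the $K_m$-minor.
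\end{proof}

Fix a model in $R$. A \emph{layout} is a pair $Y\subseteq X$ of sets of vectors such that, with $H=\spn Y$,
\begin{itemize}
\item $X-Y$ is independent modulo $H$, and $X$ covers at least $|Y|+5$ of the $v_i$;
\item each bridge of $\spn X$ in $R$ is a link with ends in $X$, or has trace in $H+\spn x$ for some $x\in X$.
\end{itemize}
For a plain model, $X$ must consist of points with differences in $\spn R$. For a signed model, we require $X\subseteq\spn R$ and $Y=\emptyset$. Let $\Gamma$ be the graph on $X$ in which the ends of each link are pairwise adjacent. From now on the order of the model is assumed large compared with $|Y|$ and all other bounded quantities.

\begin{lemma}\label{lem:branch}
For each $v_i\notin H+\spn C$, the members of $X$ congruent to $\pm v_i$ form a nonempty connected set in $\Gamma-Y$, called a \emph{branch set}. For two such indices, an element representing $v_i\pm v_j$ lies in a link with an end in each branch set.
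\end{lemma}

\begin{proof}
The trace of $C$ is spanned by vectors $x\pm x'$ from links and by vectors in the spaces $H+\spn x$. So the members of $X$ outside $H+\spn C$ fall into connected classes. Members of one class agree up to sign modulo $C$, and different classes are independent modulo $H+\spn C$. At least five classes cover vectors $v_i$.

If $v_j\notin\spn{X\cup C}$, the five corresponding elements $v_j-v_i$ lie in one bridge. Its trace then has dimension at least four modulo $H$, which is impossible. So each of these elements is congruent modulo $C$ to the value of an ear, and involves at most two classes. Hence $v_j$ involves at most three classes, and we may choose $v_i$ outside them. If $v_j\notin H+\spn C$, then $v_j-v_i$ involves exactly two classes, so it comes from a link. Thus $v_j$ is covered. The last statement follows in the same way.
\end{proof}

At most $|Y|$ indices lack a branch set. In a graph with many disjoint, connected, pairwise adjacent branch sets, a \emph{separation} will mean a pair $(X_1,X_2)$ of vertex sets covering the graph, with no edge between $X_1-X_2$ and $X_2-X_1$, and with a branch set in $X_2-X_1$. Its order is $|X_1\cap X_2|$. Let $r(W)$ be the least order of a separation with $W\subseteq X_1$. For bounded values, $r$ is a matroid rank function by the usual uncrossing argument. Call $W$ \emph{linked} if $r(W)=|W|$. If $(X_1,X_2)$ attains $r(W)$, then $X_1\cap X_2$ is linked. The next lemma is a variant of \cite[(5.3)]{RS}.

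\begin{lemma}\label{lem:paths}
If $W$ is linked, there are disjoint paths from its vertices to distinct branch sets that avoid $W$. The paths meet these sets only in their last vertices, and meet at most $2|W|$ branch sets in all.
\end{lemma}

\begin{proof}
Contract edges within branch sets as long as the vertices of $W$ remain distinct and linked. Take a separation $(X_1,X_2)$ of order $|W|$ with $W\subseteq X_1$ and $X_1$ maximal. Each remaining edge of a branch set lies in the first side of some such separation, and hence, by uncrossing, in $X_1$. So the branch sets avoiding $X_1\cap X_2$ are single vertices. Menger's theorem links $W$ to these vertices. Take minimal paths and undo the contractions.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $(X_1,X_2)$ be a separation of $\Gamma$ with $Y\subseteq X_1$, and let $W$ be linked, with $X_1\cap X_2\subseteq W\subseteq X_2$. We can extend $W$ by any bounded number of vertices to a set $W'\subseteq X_2$, and contract within links that have an end outside $X_1$, so that all differences of $W'$ become elements. For a signed model, so do all sums of distinct members. The contraction only identifies vertices up to sign, and identifies no two of $X_1\cup W'$.
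\end{lemma}

\begin{proof}
Take the paths of Lemma \ref{lem:paths}. They lie in $X_2$. Call the branch sets they avoid \emph{unused}. In each link with at least two ends in unused sets, contract a maximal subset of $C$ that is independent modulo the ends. The relevant elements of $C$ and of the model become edges $x\pm x'$. Contract a spanning tree of such $C$-edges in each unused set. The model now appears on the unused sets.

For each $w\in W$, take a tree consisting of its path, a spanning tree of its final branch set, and an edge to a private unused set. Take this last edge from the link containing the corresponding element of the model. If that link was treated above, contract this element. Every other link involved has at most one end in unused sets, and we contract its tree edges by Lemma \ref{lem:star}. This identifies the vertices of $W$ with distinct unused sets.
\end{proof}

A layout is \emph{minimal} if no proper subset of $X$ forms, with $Y$, a layout covering the same $v_i$.

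\begin{lemma}\label{lem:local}
Let $(X,Y)$ be a minimal layout and let $e\in E\cap\spn R$. There is a set $T\supseteq Y$, with $r(T)$ bounded in terms of $|Y|$, such that $e$ is spanned by $T$ and the bridges with trace in $\spn T$.
\end{lemma}

\begin{proof}
Write $e$ as a combination of $X$ plus a sum of vectors $e_B\in\spn B-\spn X$ over certain bridges $B$, which we call \emph{touched}. Let $T$ consist of $Y$, the support of the combination, and the attachments of the touched bridges modulo $H$. Suppose $r(T)$ is large.

We build a graph $\Gamma^*$ whose edges are elements, with one vertex $\infty$ standing for $H$. Each link with at least two ends outside $Y$ is a single edge, or can be contracted to a star with a new central vertex by Lemma \ref{lem:star}. We apply that lemma with $e_B$ if the link is touched. In every other bridge, contract a basis modulo $X$. If it attaches at $x\in X-Y$, it now supplies an edge $x\infty$.

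Modulo $H$, the element $e$ is now a combination of the vertices other than $\infty$. Call its coefficients \emph{weights}. Centres of touched links have nonzero weight. If a touched bridge of the second kind attaches at $x$, we can make the weight of $x$ nonzero. Indeed, if $\lambda$ is the weight from other sources, choose its basis to contain the rest of a circuit through $x$ and $e_B+\lambda x$ modulo $H$.

Divide the branch sets into two halves. The new centres can be assigned to branch sets so as to keep these connected and preserve all adjacencies between the halves. Merging the sets in pairs gives a large clique minor in $\Gamma^*-\infty$. With respect to it, the vertices of nonzero weight have rank at least $(r(T)-|Y|)/3$. Moreover, no set of at most one vertex cuts off part of $\Gamma^*$ from both $\infty$ and the clique minor. Otherwise we could discard the members of $X$ in that part, and its bridges would merge into links, contrary to minimality.

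By Lemma \ref{lem:paths}, we can partition the component of $\Gamma^*-\infty$ containing the clique minor into pairwise adjacent connected sets. These include many sets $P_j$ that contain a vertex of nonzero weight, and a private partner for each. Contract a spanning tree of every part other than the $P_j$, and contract the other components into $\infty$. Let $r_j$ be the vertex given by the partner of $P_j$.

Merging everything outside $P_j\cup\{r_j\}$ into one vertex $z$ gives a $2$-connected graph. So its vertices can be ordered from $r_j$ to $z$ with each vertex of $P_j$ having an earlier and a later neighbour \cite{LEC}. Joining each vertex of $P_j$ to an earlier neighbour gives a tree rooted at $r_j$. Contracting all these trees gives each $r_j$ a total weight.

Suppose the total at $r_j$ is zero. Let $t$ be the last vertex of $P_j$ with nonzero weight. Reattach $t$ along an increasing path to $z$, leaving the parents of the vertices off this path unchanged. This makes the total at $r_j$ nonzero, and moves weight to at most one other tree. A digraph of out-degree at most one is $3$-colourable, so a third of these changes can be made without interference. Thus many $r_j$ end with nonzero weight.

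Scale these vertices to have weight $1$. Any two are joined by their sum or their difference. By Ramsey's theorem, many are joined in the same way. If they are joined by sums, group them in threes and contract two edges in each group. The resulting vertices have weight $-1$ and are joined by differences. Contract all remaining vertices other than $\infty$ into one of the chosen ones.

We now have a large clique whose edges span a subspace of codimension at most $|Y|+1$ in the image of $\spn{R\cup X}$. Every element of $R$ has at most two nonzero coordinates modulo $H$. Contracting at most $|Y|+1$ of them brings $e$ into the span of the clique and changes at most $2|Y|+2$ weights. Identify a few vertices to create one of weight zero, and contract $e$. This displays a circuit of at least five points, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:terminals}]
Let $m_0$ be a large absolute constant, and increase $m$ so that it is large in terms of $m_0$. Starting from Lemma \ref{lem:start}, we add elements $e$ to $R$. We maintain one of the following conditions.
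\begin{itemize}
\item[(A)] A coupled set $X\subseteq\spn R$ covers at least half of a signed model of order $m_0$.
\item[(B)] A set $X$ of points, with differences in $\spn R$ and $\rho(X)<2m_0$ in $R$, covers at least half of the plain model. Moreover, $M$ displays every set of at most $2m_0$ points derived from any $X/D$ with $D\subseteq R$.
\end{itemize}
Initially (B) holds. Adding $e\notin\spn R$ changes nothing, so suppose $e\in\spn R$.

Assume (A). Theorem \ref{thm:ggw} gives a layout, which we take to be minimal. Let $(X_1,X_2)$ attain $r(T)$ for the set $T$ of Lemma \ref{lem:local}, and put $Z=X_1\cap X_2$. Let $P$ consist of $e$ and the bridges with trace in $\spn{X_1}$. Apply Lemma \ref{lem:transfer} with $W=Z$. Contracting the sum and difference of two spare vertices makes the other members $w$ of $W'$ elements too. All differences of the points $o\pm w$ are then present, where $o$ is a new point. If $Z$ were not coupled for $P$, contracting a suitable ear would display a wild set. So $Z$ is coupled for $P$, and $X_2$ satisfies (A) for $R\cup\{e\}$.

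Assume (B). Saturate $X$. Theorem \ref{thm:sat} gives a layout with $|Y|\le3m_0$, which we again take to be minimal. The \emph{type} of $x\in X-Y$ is the collection of traces of subsets of the union of the non-link bridges attached at $x$. We view these as subspaces of $H\oplus\GF(3)$, so the number of types is bounded. Start with the set $T$ of Lemma \ref{lem:local} and write $b(T)=2(|Y|+r(T)+2m_0)$. Whenever adding all vertices of some type to $T$ raises $r(T)$ by less than $b(T)$, add them. Each type is added at most once, so $r(T)$ stays bounded. Define $(X_1,X_2)$, $Z$, and $P$ as before. Given any list of at most $b(T)$ types occurring outside $X_1$, we can greedily extend $Z$ to a linked set using one vertex for each entry.

We show that $X_2$ has the last property in (B). Contract any $D\subseteq R\cup\{e\}$, make any identifications in $X_2$, and select a set $Q\subseteq X_2$ of at most $2m_0$ terminals. The links outside $P$ only make further identifications, so $X_2$ is partitioned into classes. The set $D\cap P$ contributes relations in $H+\spn Z$. The other bridges contribute a subspace $U_x\subseteq H+\spn x$ for each $x\in X_2-X_1$. The relations that the classes and the $U_x$ impose on $H+\spn{Z\cup Q}$ are generated by relations using at most two of the $U_x$ each. So at most $b(T)$ of the $U_x$ are needed.

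Choose vertices of the same types as these $x$, forming a linked set $W$ with $Z$. Apply Lemma \ref{lem:transfer}, with spare vertices to copy $Q$. Contract $D\cap P$ and the copies of the $U_x$, and copy the identifications using edges of the clique. This reproduces the relations on $Q$ among images of members of $X_2$, with all differences and a spare point present. So $M$ displays the selected set.

By Lemma \ref{lem:tame}, every $X_2/D$ is tame. If $\rho(X_2)<2m_0$, then (B) holds. Otherwise let $o$ be given by Lemma \ref{lem:origin}, and apply the last paragraph to $m_0$ opposite pairs. The reproduced pairs have the image of $o$ as their centre, since the vectors $x-o$ are coupled. They therefore give a signed model covered by these vectors, and (A) holds.

Finally let $R=E$. Condition (A) gives (a). Condition (B) gives (a) or (b) by Lemma \ref{lem:origin}. If $M$ displays no parallelogram, Lemma \ref{lem:tame}(i) keeps $\rho\le3$ at every step.
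\end{proof}

\section{Dyadic Matroids}\label{sec:dyadic}

We now use connectivity. The next lemma serves for both main theorems.

\begin{lemma}\label{lem:final}
Let $M$ be simple and vertically $k$-connected, with $k\ge5$. Suppose Theorem \ref{thm:terminals}(b) holds with $m$ large and $3\rho(X)/2<k$. If $M$ has no minor isomorphic to $N\in\{\AGE,F_7^-\}$, then $M$ is a restriction of a member of a family $U_r$, as in Theorem \ref{thm:cgoz}, in which no member has an $N$-minor.
\end{lemma}

\begin{proof}
Saturate $X$ and apply Theorem \ref{thm:sat}. The trace of each bridge $B$ lies in the span of at most $k-1$ points and in $\ker\sigma$. So it has dimension at most $k-2$. As $X$ has large rank and its differences lie in $\spn E$, the set $B$ is not spanning. Hence $E-B$ is spanning, and $B\subseteq\spn X$. Every element is therefore a difference of terminals or lies in $\spn Y$.

Let $(X_1,X_2)$ attain $r(Y)$. Put $Z=X_1\cap X_2$ and $P=E\cap\spn{X_1}$. Since $|Z|\le k-1$, the same argument gives $P\subseteq\spn Z$. Let $M_t$ be represented by $P$ and all differences of $Z$ and $t$ new independent points. Then $M$ is a restriction of some $M_t$, and $M_{16}$ is a minor of $M$ by Lemma \ref{lem:transfer}.

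An $N$-minor of any $M_t$ gives one of $M_{16}$. Indeed, after the chosen differences are contracted, its at most eight elements involve at most sixteen new points. So no $M_t$ has an $N$-minor. A basis of $Z$ and the new points give a spanning clique in $M_t$. Enlarging this clique gives a restriction of some $M_{t'}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyadic}]
By Section \ref{sec:prelim}, (3) implies (1) and (1) implies (2). Assume (2). By Lemma \ref{lem:tame}, $M$ displays no wild set, so Theorem \ref{thm:terminals} applies.

In case (a), Theorem \ref{thm:ggw} gives a coupled set $X^+\subseteq\spn E$ of size at least four whose bridges have traces of dimension at most three. No bridge is spanning, so by vertical $5$-connectivity every bridge lies in $\spn{X^+}$. Thus $M$ is signed-graphic. In case (b) we have $3\rho(X)/2\le9$, and (3) follows from Lemma \ref{lem:final} and Theorem \ref{thm:cgoz}(i).
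\end{proof}

\section{Near-Regular and $\sqrt[6]{1}$-Matroids}\label{sec:nr}

\begin{proof}[Proof of Theorem \ref{thm:nr}]
It suffices to show that (3) implies (4). By Lemma \ref{lem:tame}, $M$ displays neither a wild set nor a parallelogram. So Theorem \ref{thm:terminals}(b) holds with $3\rho(X)/2<5$. Apply Lemma \ref{lem:final} and Theorem \ref{thm:cgoz}(ii).
\end{proof}

Our examples glue a cographic matroid to a clique. Mayhew, Whittle, and van Zwam \cite{MWZ} used a related construction to obtain internally $4$-connected near-regular matroids with large graphic and cographic minors.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $d\in\{4,5\}$ and assume $n\ge5$. Let $G$ be a $d$-regular, $d$-connected graph of girth at least seven; such graphs exist by \cite{Wo}. Then $B=M^*(G)$ is $d$-connected. Take a totally unimodular representation of $B$ in which the edges $e_1,\dots,e_d$ at some vertex $z$ sum to zero and $e_1,\dots,e_{d-1}$ are unit vectors. Represent $M(K_n)$ by the vectors $v_i-v_j$. Glue the two representations along $\spn{e_1,\dots,e_d}$ as follows. For $d=5$, work over $\mathbb Q$ and put $e_i=v_i-v_{i+1}$, with indices modulo $5$. For $d=4$, work over $\mathbb Q(\alpha)$ and put
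\[e_1=v_4-v_1,\qquad e_2=-\alpha(v_4-v_2),\qquad e_3=(\alpha-1)(v_4-v_3).\]
Let $M$ be the simplification of the result.

Every basis of $M$ contains the complement in $G-z$ of a spanning tree of $G-z$. Contract this set by unimodular pivots. The other elements of $B$ become vectors $\pm\sum_{i\in A}e_i$, where the sets $A$ come from cuts of a tree and so do not cross. Up to sign, at most two of these vectors are not multiples of edges of the clique. If there are two, their sum or difference is $\pm e_i$ for some $e_i$ that is a multiple of an edge.

So, up to signs and powers of $\alpha$ and $\alpha-1$, the determinant of the basis is that of a spanning tree, or of a two-component spanning forest and one further vector. The latter is the sum of that vector's coordinates over one component. For $d=5$ its nonzero coordinates are $1,1,-1,-1$, so $M$ is dyadic. For $d=4$ they are $1,-\alpha,\alpha-1$ up to a common sign, so $M$ is near-regular.

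Suppose $(X,Y)$ partitions $E(M)$ into non-spanning sets. One of them, say $Y$, spans the clique, and we may assume that $Y$ is closed. Then $X$ lies in $B-\{e_1,\dots,e_d\}$ and contains a cocircuit of $B$. Since $B$ is $d$-connected, $r(X)+r(Y)-r(M)\ge d-1$. Hence $M$ is vertically $d$-connected.

Finally, $|E(B)|<2r(B)$. If $B$ were signed-graphic, counting the entries in the rows of a representation would give a cocircuit of size at most three. If deleting at most three elements made $B$ graphic, it would have a cocircuit of size at most six. Both contradict the girth of $G$. Since $B$ is a restriction of $M$, the theorem follows.
\end{proof}

\end{document}
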